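\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{{\cal N}}

\begin{document}

\title{Optimal non-orthogonal encodings for entanglement and teleportation with a uniformly accelerated partner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been observed numerically, at one acceleration, that non-orthogonal states can give more entanglement and a higher teleportation fidelity than orthogonal ones. We prove this for every acceleration. We then optimize over all states of a scalar field mode with mean occupation at most $E$, and over all teleportation protocols. No orthogonal encoding maximizes the negativity, at any acceleration or energy. At low energy the best negativity and the best excess over the classical fidelity are both of order $[E/\ln^{3/2}(1/E)]^{\theta}$, with an explicit acceleration-dependent exponent $1/2<\theta<1$. A pair of nearly parallel states attains this order, whereas orthogonal encodings and two-mode squeezed states give only $O(E)$. At large acceleration we find the leading term of both quantities for every pure state. It is proportional to the mean Bures metric of the inertial party's conditional states, and at a given energy it is maximized only by a Gaussian ensemble of coherent states.
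\end{abstract}

\maketitle

\section{Introduction}

The entanglement available to two parties can depend on how they move. A uniformly accelerated observer has access to only one Rindler wedge and finds the Minkowski vacuum thermally populated \cite{unruh}. Alsing and Milburn argued that this noise lowers the fidelity of teleportation from an inertial Alice to an accelerated Rob \cite{am}. Fuentes-Schuller and Mann showed that it degrades a Bell state of free scalar modes \cite{fm}. For an Unruh mode \cite{bruschi} the noise is that of a quantum-limited amplifier, whose gain $\cosh^2 r$ grows with the acceleration. Here we ask which state Alice should prepare.

The closest earlier work is that of White \cite{white}, who considered a one-parameter family of non-orthogonal qubit encodings. White found numerically, at $r=0.6$, that some of them beat the orthogonal encoding, both in logarithmic negativity and in the fidelity of one fixed protocol. Pan and Jing had already noticed that states of equal initial entanglement degrade differently \cite{pj}, and two-mode squeezed states were treated in Ref.~\cite{afe}. For several finite-dimensional channels it is known that a maximally entangled input is not the best one \cite{bg,pbg,streltsov}. For the amplifier, Holevo and Werner found the largest negativity at unlimited energy \cite{hw}. More recent work concerns the robustness of non-Gaussian states when both modes are amplified \cite{fz}, the fidelity of lattice codes \cite{zheng}, and the many-copy capacities at finite energy \cite{pirandola}. To our knowledge, White's observation has not been proved, and the best single-copy negativity and teleportation fidelity at a given energy have not been determined.

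In Sec.~\ref{setup} we extend the model to arbitrary encodings. In Sec.~\ref{every} we prove the advantage of non-orthogonal states at every acceleration. We then optimize over all encodings and protocols. Section~\ref{low} finds the optimum up to constant factors at low energy, for every acceleration. Section~\ref{large} finds its exact leading term at large acceleration, for every energy. We conclude in Sec.~\ref{conc}.

\section{Arbitrary encodings and the Unruh effect}\label{setup}

In this section we define our figures of merit and derive two expressions for the partially transposed state. Throughout, $r>0$ and
\begin{equation}
G=\cosh^2 r,\qquad \eta=1/G,\qquad t=\tanh^2 r=1-\eta .
\end{equation}
An \emph{encoding} is a normalized state $|\Psi\rangle=\sum_k|\psi_k\rangle_{\rm A}|k\rangle_M$ of Alice's system and one field mode. A mixed state can do no better than its purification. We write $\rho$ for the reduced state of the mode and call $\Tr\rho\hat n$ its energy. As in Refs.~\cite{fm,white}, Rob's acceleration acts as
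\begin{equation}\label{unruhmap}
|k\rangle_M\to\sum_{m\ge0}w_{km}|m+k\rangle_I|m\rangle_{II},\qquad
w_{km}^2=\binom{m+k}{k}\eta^{k+1}t^m .
\end{equation}
Tracing over region II leaves a state $\rho_{\rm AR}$.

An encoding is \emph{orthogonal} if it has the form $d^{-1/2}\sum_j|j\rangle|\varphi_j\rangle$, with $2\le d<\infty$ orthonormal states $|\varphi_j\rangle$. The simplest non-orthogonal encodings are, with $p+q=1$ and $p\neq q$,
\begin{equation}\label{pair}
\sqrt p\,|0,0\rangle+\sqrt q\,|1,k\rangle=\frac{|+\rangle|\varphi_+\rangle+|-\rangle|\varphi_-\rangle}{\sqrt2},\qquad
|\varphi_\pm\rangle=\sqrt p\,|0\rangle\pm\sqrt q\,|k\rangle .
\end{equation}

Let $X=X_+-X_-$ be the partial transpose of $\rho_{\rm AR}$ on Rob's mode, split into its positive and negative parts. The negativity is $\N=\Tr X_-$, and the logarithmic negativity is $\log_2(1+2\N)$. Let $F$ be the supremum of the overlap with a two-qubit Bell state over all deterministic local operations and classical communication (LOCC). The best average fidelity for teleporting a qubit is $f=(2F+1)/3$ \cite{horodecki}. We measure its excess over the classical value $2/3$ by
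\begin{equation}\label{delta}
\Delta=3f-2=2F-1\le2\N ,
\end{equation}
where the inequality is due to Vidal and Werner \cite{vw}. Messages are assumed to be exchanged before Alice crosses Rob's horizon. Both $\N$ and $\Delta$ depend only on $\rho$. Their suprema over all encodings of energy at most $E$ are denoted by $\N^*(E)$ and $\Delta^*(E)$.

If $\rho=\sum_i\lambda_i\rho_i$, a measurement by Alice turns a purification of $\rho$ into one of $\rho_i$ with probability $\lambda_i$. This measurement commutes with Eq.~(\ref{unruhmap}) and cannot raise the average negativity \cite{vw}. Hence $\N$ is concave in $\rho$. It is also invariant under phase rotations. Averaging over these gives
\begin{equation}\label{dephase}
\N(\rho)\le\N(\bar\rho),\qquad \bar\rho=\sum_kp_k|k\rangle\langle k|,\qquad p_k=\langle k|\rho|k\rangle .
\end{equation}
For the purification $\sum_k\sqrt{p_k}|k,k\rangle$ of $\bar\rho$, the operator $X$ is a direct sum of blocks $X_n$. The block $X_n$ acts on the vectors $|j,n-j\rangle$, and its entries are
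\begin{equation}\label{block}
(X_n)_{jk}=\sqrt{p_jp_k}\;w_{j,n-j-k}\,w_{k,n-j-k}\quad\text{if } j+k\le n,\qquad\text{and zero otherwise.}
\end{equation}

Our second expression holds for every encoding. From now on $\int$ denotes integration over the complex plane with measure $d^2z/\pi$, and $D$ is the displacement operator. We define the following vectors in Alice's space:
\begin{equation}\label{vk}
v_j(z)={}_M\langle j|D(\bar z)^\dagger|\Psi\rangle,\qquad \int\|v_j\|^2=1 .
\end{equation}
Write $\rho_{\rm AR}=WJW^\dagger$, where $W|k\rangle=|\psi_k\rangle$ and $J$ is the output for the unnormalized input $\sum_k|k,k\rangle$. Note that $WD(z)|j\rangle=v_j(z)$.

By Eq.~(\ref{unruhmap}), the Bargmann kernel of $J$ is $\eta\exp[\sqrt\eta(xy+\bar x'\bar y')+ty\bar y']$. Partial transposition exchanges $y$ and $\bar y'$. The result is $\eta$ times the second quantization of the matrix $\left(\begin{smallmatrix}0&\sqrt\eta\\ \sqrt\eta&t\end{smallmatrix}\right)$, whose eigenvalues are $1$ and $-\eta$. It therefore equals $\eta(-\eta)^{b^\dagger b}$, with $b=(a_1-\sqrt\eta\,a_2)/\sqrt{1+\eta}$. The displacement $D(z)\otimes D(\sqrt Gz)$ leaves $b$ fixed and shifts the orthogonal mode by $\sqrt{G+1}\,z$. Resolving the identity of that mode into coherent states, we obtain
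\begin{align}
X&=(1+\eta)\sum_{k\ge0}(-\eta)^k\int|V_k\rangle\langle V_k| ,\label{phase}\\
V_k(z)&=(1+\eta)^{-k/2}\sum_{j=0}^k\binom kj^{1/2}(-\sqrt\eta)^{k-j}\,v_j(z)\otimes D(\sqrt Gz)|k-j\rangle .\nonumber
\end{align}
Since $\int\|V_k\|^2=1$, this recovers the Holevo--Werner bound \cite{hw},
\begin{equation}\label{hwbound}
\N\le\eta/t .
\end{equation}
As $X$ is linear in $|\Psi\rangle\langle\Psi|$, the bound also shows that $\N$ is continuous in the trace norm.

\section{The advantage of non-orthogonal states at every acceleration}\label{every}

In this section we first prove White's observations on entanglement and teleportation for all $r>0$. We then remove the restriction to a qubit.

\subsection{Entanglement}

We claim that, \emph{among encodings in the span of $|0\rangle$ and $|1\rangle$, the negativity is maximized by Eq.~(\ref{pair}) with $k=1$ and some $p<1/2$, and the orthogonal encoding is strictly worse.}

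By Eq.~(\ref{dephase}) we need only consider diagonal $\rho$. The blocks (\ref{block}) are then at most $2\times2$, and their negative eigenvalues add up to the familiar series \cite{fm,pj}
\begin{equation}
\N(p)=\frac\eta2\sum_{n\ge0}t^n\left[\sqrt{(pt+qn\eta/t)^2+4pq\eta}-(pt+qn\eta/t)\right].
\end{equation}
Put $u_n=t+n\eta/t$. Differentiating term by term gives $\N'(1/2)=-\eta\Sigma$, where
\begin{equation}
\Sigma=\sum_{n\ge0}t^n(2t-u_n)H(u_n),\qquad H(u)=\frac12\left(1-\frac{u}{\sqrt{u^2+4\eta}}\right).
\end{equation}
By concavity it is enough to prove that $\Sigma>0$. The function $H$ is positive and decreasing, and for $u\ge0$ it satisfies
\begin{equation}
H(t)=\frac{\eta}{1+\eta},\qquad H(u)\le\frac{\eta}{u^2+2\eta}.
\end{equation}

Suppose first that $t\le4/5$. The maximum of $(u-2t)/(u^2+2\eta)$ is $1/(2B)$, with $B=2t+\sqrt{4t^2+2\eta}$. Using this for all $n\ge1$, we find
\begin{equation}
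\Sigma\ge t\left[\frac{\eta}{1+\eta}-\frac1{2B}\right].
\end{equation}
Now $4t^2+2\eta-(1+t/2)^2=15t^2/4-3t+1$ is always positive. Hence $B>1+5t/2\ge1+t/(2\eta)=(1+\eta)/(2\eta)$, and $\Sigma>0$.

Suppose next that $t\ge4/5$. Since $\sum_nt^n(2t-u_n)=-1$, we have
\begin{equation}
\Sigma=-H(2t)+\sum_{n\ge0}t^n(2t-u_n)\,[H(u_n)-H(2t)] .
\end{equation}
Every term of the sum is non-negative. Keeping only $n=0$ gives
\begin{equation}
\Sigma\ge\eta\left[\frac{t}{1+\eta}-\frac{1+t}{4t^2+2\eta}\right].
\end{equation}
The first fraction is at least $2/3$. The second is below $2/3$, because $8t^2-7t+1>0$ on this range. This proves the claim.

White's family has $\langle0|\rho|0\rangle=1/2-\xi/4$ and off-diagonal entries of order $\xi^2$, where $\xi=0$ is the orthogonal case. A concave function is Lipschitz near an interior point, so the negativity of that family increases by $\eta\Sigma\xi/4+o(\xi)$. Small positive $\xi$ is thus an improvement at every acceleration.

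\subsection{Teleportation}

In the protocol of Ref.~\cite{white}, Alice makes a Bell measurement in her Schmidt basis and Rob applies his correction to the two lowest levels. Its average fidelity is $(2F_0+P)/3$. Here $F_0$ is the Bell overlap of $\rho_{\rm AR}$, and $P$ is the probability that Rob's mode holds at most one quantum. For Eq.~(\ref{pair}) with $k=1$,
\begin{equation}
F_0=\tfrac\eta2(\sqrt p+\sqrt{\eta q})^2,\qquad P=\eta(1+t)p+\eta^2q .
\end{equation}
The fidelity is therefore a quadratic form in $(\sqrt p,\sqrt q)$. Its maximum is the largest eigenvalue of that form, and
\begin{equation}
\frac\eta6\left[3+\eta+\sqrt{4\eta+9t^2}\right]>\frac\eta6\left[3+\eta+\sqrt{4\eta}\right],
\end{equation}
where the right-hand side is the value at $p=1/2$. The advantage again holds for all $r>0$. Both sides tend to zero as $r\to\infty$, however, so this protocol is far from optimal. In Secs.~\ref{low} and \ref{large} we allow every protocol.

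\subsection{Larger alphabets}

We now claim that, \emph{for every $r>0$ and $E>0$, each encoding that attains $\N^*(E)$ has a reduced state that is diagonal in the number basis and has infinite rank.} The supremum is attained, because $\N$ is continuous and the states of energy at most $E$ form a compact set \cite{holevo}. It follows that every orthogonal encoding of finite energy, whatever its dimension and code words, is strictly beaten at no extra energy. Below, $l$ denotes the lowest level with $p_l>0$.

We first show that Eq.~(\ref{dephase}) is strict unless $\rho$ is diagonal. Suppose that equality holds and that $\langle j|\rho|j+\nu\rangle\neq0$ for some $\nu\ge1$ and some $j$. For this $\nu$, take the smallest such $j$. On Alice's side of the purification of $\bar\rho$, define
\begin{equation}
M=\sum_i\frac{\langle i|\rho|i+\nu\rangle}{\sqrt{p_ip_{i+\nu}}}\,|i+\nu\rangle\langle i|,\qquad
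L_\pm=\left[\tfrac12\pm\tfrac14\left(e^{i\phi}M+e^{-i\phi}M^\dagger\right)\right]^{1/2},
\end{equation}
omitting terms with zero denominator. Since $\|M\|\le1$, the operators $L_\pm$ form a measurement. Its two outcomes are equally likely. They leave the mode in the averages of $e^{i\vartheta\hat n}\rho e^{-i\vartheta\hat n}$ over $\vartheta$ with weights $1\pm\cos(\nu\vartheta+\phi)$.

By concavity each of these states has negativity at least $\N(\rho)=\N(\bar\rho)$. Thus, with $X$ computed from $\bar\rho$,
\begin{equation}
\sum_\pm\|L_\pm(X_+-X_-)L_\pm\|_1\ge\|X\|_1=\sum_\pm\Tr L_\pm(X_++X_-)L_\pm .
\end{equation}
The triangle inequality is saturated, so $L_\pm X_+L_\pm$ and $L_\pm X_-L_\pm$ have orthogonal supports. Hence $X_-L_\pm^2X_+=0$ for all $\phi$, which gives $X_-MX_+=0$.

By Eq.~(\ref{block}), $X$ is supported where Rob's level is at least $l$. In the block $n=j+l$, Alice's level is therefore at most $j$, and only the term $i=j$ of $M$ acts. We conclude that
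\begin{equation}\label{contra}
X_-|j+\nu,l\rangle\langle j,l|X_+=0 .
\end{equation}
However, if $k>l$ and $p_k>0$, Eq.~(\ref{block}) gives $\langle k,l|X|k,l\rangle=0$ and $\langle l,k|X|k,l\rangle>0$. Neither $X_+$ nor $X_-$ can then annihilate $|k,l\rangle$. Also $X_+|l,l\rangle\ne0$, because $\langle l,l|X|l,l\rangle>0$. This contradicts Eq.~(\ref{contra}), so an optimal $\rho$ is diagonal.

Next, suppose that $\rho$ is diagonal with a highest occupied level $K$. Extend $X(\rho)$ homogeneously to unnormalized $\rho$, and add $\epsilon|k\rangle\langle k|$ with $k>K$. Each block $X_n$ is bordered by a new column $\sqrt\epsilon\,y_n$ and its adjoint row. Deleting the new row cannot increase the trace norm, so the enlarged block has trace norm at least
\begin{equation}
\Tr\sqrt{X_n^2+\epsilon y_ny_n^\dagger}\;\ge\;\|X_n\|_1+\frac{\epsilon|y_n|^2}{2\sqrt{\|X_n\|^2+\epsilon|y_n|^2}} .
\end{equation}
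The inequality follows by integrating the derivative with respect to $\epsilon$.

Equation~(\ref{block}) gives $\|X_n\|\le C(n+1)^Kt^n$, with $C$ independent of $n$ and $k$. For $n=m+k+l$ it also gives $|y_n|^2\ge p_l\eta^{l+1}t^mw_{km}^2$. The numbers $w_{km}^2$ form a probability distribution in $m$ with mean $(k+1)t/\eta$. Fatou's lemma and Jensen's inequality now yield
\begin{equation}\label{gain}
\liminf_{\epsilon\to0}\frac{\|X(\rho+\epsilon|k\rangle\langle k|)\|_1-\|X(\rho)\|_1}{\epsilon}\ \ge\ C'\,t^{-k}k^{-K},
\end{equation}
where $C'>0$ does not depend on $k$.

To restore the energy constraint, multiply by $1-(1+k/E)\epsilon$ and add enough vacuum to make the trace one. Adding vacuum cannot lower $\|X\|_1$, which is concave and homogeneous. The rescaling costs only $O(k)\epsilon$, while the gain (\ref{gain}) is exponential in $k$. For large $k$ and small $\epsilon$ the negativity therefore increases, which proves the claim.

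\section{The optimal encoding at low energy}\label{low}

The exponential gain in Eq.~(\ref{gain}) suggests that a weak, highly excited component is a very efficient use of energy. In this section we show that, \emph{for every fixed $r>0$, as $E\to0$,}
\begin{equation}\label{law}
\N^*(E)\asymp\Delta^*(E)\asymp\left[\frac{E}{\ln^{3/2}(1/E)}\right]^{\theta},\qquad
\theta=\frac{\ln\coth^2r}{\ln\left(1+\cosh^2r/\sinh^4r\right)} .
\end{equation}
The symbol $\asymp$ means that the ratio of the two sides lies between positive constants that depend only on $r$. By Eq.~(\ref{delta}) it suffices to bound $\N^*$ from above and $\Delta^*$ from below.

Put $\mu=1+\eta/t^2$, so that $\theta=\ln(1/t)/\ln\mu$. We have
\begin{equation}\label{two}
t\mu=1+\eta^2/t>1,\qquad t^2\mu=1-t\eta<1 ,
\end{equation}
and hence $1/2<\theta<1$. The exponent tends to $1/2$ as $r\to0$ and to $1$ as $r\to\infty$. At $r=0.6$ it is about $0.55$.

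Both bounds involve the numbers
\begin{equation}\label{hn}
h_n=\max_{1\le k\le n}\frac1k\binom nk\left(\frac{\eta}{t^2}\right)^k\asymp\mu^nn^{-3/2}.
\end{equation}
The estimate holds because $\frac1k\binom nk$ is within a factor of two of $\frac1{n+1}\binom{n+1}{k+1}$, and the largest probability of a binomial distribution is of order $n^{-1/2}$. Let $n_0$ be the smallest $n$ with $Eh_n\ge1$. Then $Eh_{n_0}\asymp1$ and $n_0\asymp\ln(1/E)$. Consequently
\begin{equation}
t^{n_0}=(\mu^{-n_0})^\theta\asymp\left(En_0^{-3/2}\right)^\theta
\end{equation}
has the order claimed in Eq.~(\ref{law}). In particular $E=o(t^{n_0})$.

\subsection{Entanglement}

By Eq.~(\ref{dephase}) we may take $\rho$ diagonal, with $\sum_kkp_k\le E<1$. Split $X$ into the entries with $j,k\ge1$ in Eq.~(\ref{block}) and the remainder. The trace of the negative part is subadditive, so we can treat the two pieces separately.

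The first piece belongs to an input of weight $1-p_0\le E$. By Eq.~(\ref{hwbound}) it contributes at most $E\eta/t$. The second piece has the blocks
\begin{equation}
\begin{pmatrix}p_0\eta t^n&y_n^\dagger\\ y_n&0\end{pmatrix},\qquad
|y_n|^2=p_0\eta^2t^{2n}\sum_{k\ge1}p_k\binom nk\left(\frac\eta{t^2}\right)^k\le p_0\eta^2t^{2n}Eh_n .
\end{equation}
Each block has at most one negative eigenvalue. Its modulus is at most $|y_n|$, and also at most $|y_n|^2/(p_0\eta t^n)$. Therefore
\begin{equation}
\N\le\frac{E\eta}{t}+\eta\sum_{1\le n<n_0}t^nEh_n+\eta\sum_{n\ge n_0}t^n\sqrt{Eh_n} .
\end{equation}
By Eqs.~(\ref{two}) and (\ref{hn}), the first sum grows geometrically and the second decays geometrically. Both are $O(t^{n_0})$, which proves the upper bound.

Using the second eigenvalue estimate for every $n$ gives instead
\begin{equation}
\N\le E\eta/t+\sum_{k\ge1}p_kt^{-k}.
\end{equation}
This is $O(E)$ for all encodings in a fixed finite set of levels, including the model of Ref.~\cite{white}. It is also $O(E)$ for the two-mode squeezed vacuum, for which $p_k\le E^k$. An orthogonal encoding has energy at least $1/2$, so Alice can afford to use one only with probability at most $2E$, sending the vacuum otherwise. By Eq.~(\ref{hwbound}) this too gives $O(E)$. All of these strategies fall short of Eq.~(\ref{law}), in both $\N$ and $\Delta$, by a factor that diverges as $E\to0$.

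\subsection{Teleportation}

Let $n=n_0$, let $k$ attain the maximum in Eq.~(\ref{hn}), and put $m=n-k$. Alice prepares the non-orthogonal qubit encoding (\ref{pair}) with
\begin{equation}
q=\left[\binom nk\left(\frac\eta{t^2}\right)^k\right]^{-1}.
\end{equation}
Its energy is $kq=1/h_n\le E$. Rob applies the operation with Kraus operators
\begin{equation}
|0\rangle\langle m|+|1\rangle\langle n|\qquad\text{and}\qquad|0\rangle\langle i|\quad(i\ne m,n),
\end{equation}
and the standard teleportation protocol follows. Rob sends no message.

The term of Eq.~(\ref{unruhmap}) with $m$ quanta in region II passes coherently through the first operator. Each of the other operators sends a vacuum term to $|0,0\rangle$. Hence
\begin{equation}
2F\ge\left(\sqrt p\,w_{0m}+\sqrt q\,w_{km}\right)^2+p\sum_{i\ne m,n}w_{0i}^2\ge p\,(1-w_{0n}^2)+2\sqrt{pq}\,w_{0m}w_{km}.
\end{equation}
Our choice of $q$ makes $\sqrt q\,w_{0m}w_{km}=w_{0n}^2=\eta t^n$. Since $q\le E$, we arrive at
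\begin{equation}
\Delta\ge(2\sqrt p-p)\,\eta t^{n_0}-q\ge(1-E)\,\eta t^{n_0}-E .
\end{equation}
This completes the proof of Eq.~(\ref{law}).

\section{State space and the limit of large acceleration}\label{large}

In this section we show that, at large acceleration, both figures of merit are fixed by a state-space metric. Let $\psi(z)=\sum_k|\psi_k\rangle z^k/\sqrt{k!}$. The vectors (\ref{vk}) begin with
\begin{equation}
v_0=e^{-|z|^2/2}\psi,\qquad v_1=e^{-|z|^2/2}(\psi'-\bar z\psi).
\end{equation}
The Husimi function of $\rho$ is $Q=\|v_0\|^2$. It has only isolated zeros, and $\partial Q=\langle v_0|v_1\rangle$.

Let $v_1^\perp$ be the component of $v_1$ orthogonal to $v_0$, and put $g=\|v_1^\perp\|^2/Q=\partial\bar\partial\ln\|\psi\|^2$. A heterodyne measurement of the mode with outcome $\bar z$ would leave Alice in the state $v_0/\sqrt Q$. The Bures metric on this family of states is $g|dz|^2$, and its mean coefficient is
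\begin{equation}
c=\int Qg=1-\int\frac{|\partial Q|^2}{Q}.
\end{equation}
The last integral is the Fisher information of $Q$, which Carlen showed to be the same for all pure $\rho$ \cite{carlen}. We claim that, \emph{for every encoding,}
\begin{equation}\label{limit}
\lim_{r\to\infty}\N\cosh^2r=\lim_{r\to\infty}\Delta\cosh^2r=c .
\end{equation}

The upper bounds use a smooth complex function $s(z)$ of compact support. Define
\begin{equation}\label{cs}
c_s=\int\|v_1-sv_0\|^2=c+\int Q\,|s-\partial\ln Q|^2=1+\int Q\left(2\,{\rm Re}\,\bar\partial s+|s|^2\right),
\end{equation}
where the last form follows by integration by parts. Such functions are dense in $L^2(Q)$, so $\inf_sc_s=c$.

The lower bounds use a measurement by Rob with outcome $z$ and Kraus operators
\begin{equation}
L_z=\sqrt G\left(\sqrt{\tau_0}\,|0\rangle\langle0|+\sqrt{\tau_1}\,|1\rangle\langle1|\right)D(\sqrt G\bar z)^\dagger .
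\end{equation}
It is a displaced version of the non-maximal weighting that is optimal for amplitude damping \cite{bg}. We have $D(\beta)|1\rangle\langle1|D(\beta)^\dagger=(1+\partial_\beta\partial_{\bar\beta})|\beta\rangle\langle\beta|$. Hence $\int L_z^\dagger L_z=1$ whenever
\begin{equation}\label{complete}
\tau_0+\tau_1+\eta\,\partial\bar\partial\tau_1=1,
\end{equation}
with $\tau_0,\tau_1\ge0$ and $\tau_1$ either constant or smooth with compact support.

Displacing the output of Eq.~(\ref{unruhmap}) by $\sqrt G\alpha$ has the same effect on $\rho_{\rm AR}$ as displacing the input by $\alpha$. The unnormalized state after outcome $z$ is therefore $|\chi_0\rangle\langle\chi_0|+|\chi_1\rangle\langle\chi_1|$, where
\begin{equation}\label{cond}
\chi_0=\sqrt{\tau_0}\,v_0\otimes|0\rangle+\sqrt{\eta\tau_1}\,v_1\otimes|1\rangle,\qquad
\chi_1=\sqrt{t\tau_1}\,v_0\otimes|1\rangle .
\end{equation}

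\subsection{Entanglement}

Take $\tau_0$ and $\tau_1$ constant and positive. Partially transpose the state (\ref{cond}) and compress it to the span of $v_1^\perp\otimes|0\rangle$ and $v_0\otimes|1\rangle$. The result is
\begin{equation}
Q\begin{pmatrix}0&\sqrt{\eta\tau_0\tau_1g}\\ \sqrt{\eta\tau_0\tau_1g}&\tau_1\left(t+\eta|\partial\ln Q|^2\right)\end{pmatrix}.
\end{equation}
At fixed $z$ its negative eigenvalue is $-\eta\tau_0Qg+O(\eta^2)$. A local measurement cannot raise the average negativity, so Fatou's lemma gives $\liminf G\N\ge\tau_0c$. We then let $\tau_0\to1$.

For the upper bound we use Eq.~(\ref{phase}). Write $\sqrt{1+\eta}\,V_1=Y+sV_0$, so that $\|Y\|^2=\|v_1-sv_0\|^2+\eta Q$. Once $\eta|s|^2<1$ everywhere, the Cauchy--Schwarz inequality gives
\begin{equation}
\eta(1+\eta)|V_1\rangle\langle V_1|\le|V_0\rangle\langle V_0|+\frac{\eta}{1-\eta|s|^2}|Y\rangle\langle Y| .
\end{equation}
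The first term on the right is absorbed by the $k=0$ term of Eq.~(\ref{phase}). The terms with odd $k\ge3$ have total weight $\eta^3/t$. Hence
\begin{equation}\label{upN}
\N\le\eta\int\frac{\|v_1-sv_0\|^2+\eta Q}{1-\eta|s|^2}+\frac{\eta^3}{t}=\eta c_s+O(\eta^2).
\end{equation}
The error term depends on $s$ but is uniform in the encoding. Taking the infimum over $s$ proves the first limit in Eq.~(\ref{limit}).

\subsection{Teleportation}

Rob announces $z$, and Alice maps the directions of $v_0$ and $v_1^\perp$ to $|0\rangle$ and $|1\rangle$. The vector $\chi_0$ alone then gives
\begin{equation}\label{lowF}
2F\ge\int Q\left(\sqrt{\tau_0}+\sqrt{\eta\tau_1g}\right)^2 .
\end{equation}
Choose $\tau_1=\eta\kappa^2$, with $\kappa\ge0$ smooth and of compact support. For small $\eta$, Eq.~(\ref{complete}) defines $\tau_0\ge0$, and
\begin{equation}
\Delta\ge\eta\int Q\left(2\kappa\sqrt g-\kappa^2\right)-O(\eta^2).
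\end{equation}
Letting $\kappa\to\sqrt g$ in $L^2(Q)$ gives $\liminf G\Delta\ge c$. If Alice holds a qubit, her map is a unitary whose transpose Rob can apply instead. In that case he need not announce anything.

Equation~(\ref{delta}) loses a factor of two here, so the converse needs a separate argument. As in the robustness of entanglement \cite{vt}, we dominate $\rho_{\rm AR}$ by a separable operator. We construct this operator from a weighted Cauchy formula of Berndtsson--Andersson type \cite{ba}.

Put $\lambda(z)=G\bar z+s(z)$. Let $\Phi$ be entire, with $\|\Phi(z)\|$ bounded by a polynomial times $e^{|z|^2/2}$. The function $e^{\lambda(z)(\zeta-z)}\Phi(z)$ decays like a Gaussian in $z$, and the Cauchy--Pompeiu formula applied to it gives
\begin{equation}\label{cauchy}
\Phi(\zeta)=\int\bar\partial\lambda\;e^{\lambda(z)(\zeta-z)}\,\Phi(z).
\end{equation}

Now $\rho_{\rm AR}=\sum_m|\Psi_m\rangle\langle\Psi_m|$, where $m$ counts the quanta in region II. In Rob's Bargmann variable $y$,
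\begin{equation}
\Psi_m(y)=\Phi_m(\sqrt\eta\,y),\qquad\Phi_m(z)=\sqrt\eta\,\psi(z)\frac{(\sqrt{G-1}\,z)^m}{\sqrt{m!}} .
\end{equation}
Equation~(\ref{cauchy}) applies, since $\|\psi(z)\|\le e^{|z|^2/2}$. Moreover, $e^{\sqrt\eta\lambda y}$ represents $e^{\eta|\lambda|^2/2}$ times the coherent state $|\sqrt\eta\lambda\rangle$. Thus $\Psi_m=\int e_m\Xi$, with
\begin{align}
e_m(z)&=\sqrt{G-1}\,\frac{(\sqrt{G-1}\,z)^m}{\sqrt{m!}}\,e^{-(G-1)|z|^2/2},\\
\Xi(z)&=\frac{\bar\partial\lambda}{\sqrt{G(G-1)}}\,e^{-\lambda z+\eta|\lambda|^2/2+(G-1)|z|^2/2}\;\psi(z)\otimes|\sqrt\eta\lambda\rangle .
\end{align}
The functions $e_m$ are orthonormal, so Bessel's inequality gives $\rho_{\rm AR}\le\int|\Xi\rangle\langle\Xi|$.

Each $\Xi(z)$ is a product vector. After any LOCC, a product state has Bell overlap at most $1/2$. Therefore, at every acceleration,
\begin{equation}\label{upF}
1+\Delta\le\int\|\Xi\|^2=\frac1t\int Q\,|1+\eta\,\bar\partial s|^2\,e^{\eta|s|^2}.
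\end{equation}
By Eq.~(\ref{cs}) the right-hand side is $1+\eta c_s+O(\eta^2)$, again uniformly in the encoding. This completes the proof of Eq.~(\ref{limit}).

\subsection{The optimal encoding}

For the qubit (\ref{pair}) with $k=1$ we have $\psi=\sqrt p\,|0\rangle+\sqrt q\,z|1\rangle$, and so
\begin{equation}
c(p)=\int_0^\infty\frac{pq\,e^{-x}}{p+qx}\,dx=p\,e^{p/q}E_1(p/q),
\end{equation}
where $E_1$ is the exponential integral. Its tabulated values give $c(1/2)\approx0.298$ and $c(3/8)\approx0.310$. At large acceleration a non-orthogonal qubit thus beats the Bell state even when the latter is used with the best two-way protocol.

Now allow every encoding of energy at most $E$. Equation~(\ref{cs}) remains valid for $s=-\bar z/(E+1)$, because $\int Q|z|^2=\Tr\rho\hat n+1$ is finite. This choice gives the Cram\'er--Rao inequality
\begin{equation}
c\le c_s\le\frac{E}{E+1}.
\end{equation}
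Equality holds precisely when $\partial\ln Q=s$, that is, when $\rho$ is thermal with energy $E$. The corresponding encoding is the two-mode squeezed vacuum, or equivalently a Gaussian ensemble of coherent states.

The limit $r\to\infty$ may be exchanged with this optimization. To see this, take any $r_i\to\infty$ and any $\rho_i$ of energy at most $E$. By compactness, pass to a subsequence with $\rho_i\to\rho$. For $s$ of compact support, $c_s$ is continuous in $\rho$, and the errors in Eqs.~(\ref{upN}) and (\ref{upF}) are uniform. The upper limits of $G\N$ and $G\Delta$ along the subsequence are therefore at most $\inf_sc_s(\rho)=c(\rho)$. We conclude that
\begin{equation}\label{optimum}
\lim_{r\to\infty}\N^*(E)\cosh^2r=\lim_{r\to\infty}\Delta^*(E)\cosh^2r=\frac{E}{E+1},
\end{equation}
and that asymptotically optimal reduced states converge to the thermal state.

Orthogonal encodings of energy at most $E$ have $d\le2E+1$. Their reduced states form a compact set that excludes the thermal state. By the same argument they stay a fixed fraction below the optimum (\ref{optimum}), whatever protocol is used.

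Equation~(\ref{limit}) also explains why overlap helps. For an encoding $\sum_j\sqrt{P_j}\,|j\rangle|\alpha_j\rangle$ in coherent states, $g$ is the variance of $\alpha_j$ given the heterodyne outcome. Then $c$ is the least mean squared error with which the code word can be estimated from that outcome. If finitely many code words are pulled apart until they become orthogonal, this error tends to zero, and with it the leading term of the entanglement.

\section{Conclusion}\label{conc}

We have proved that the advantage of non-orthogonal qubit encodings reported in Ref.~\cite{white} holds at every acceleration, and that no orthogonal encoding of any dimension maximizes the negativity at a given energy. We have also optimized both the negativity and the teleportation fidelity over all single-mode encodings and all protocols in two regimes. At low energy they follow the power law (\ref{law}). At large acceleration the best fidelity is
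\begin{equation}
f=\frac23+\frac{E}{3(E+1)\cosh^2r}+o(\cosh^{-2}r).
\end{equation}
The same statements hold for any quantum-limited amplifier of gain $\cosh^2r$.

We have not found the exact optimum when both $r$ and $E$ are moderate. For a qubit in the two lowest levels, our proof that non-orthogonal states teleport better covers every acceleration for White's protocol, but only large acceleration when all protocols are allowed. These questions remain open, as does the extension of Eq.~(\ref{law}) to localized wave packets.

\end{document}
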